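\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\newtheorem*{thH}{H\"ormander's estimate}

\newcommand{\cn}{\mathbb{C}^n}
\newcommand{\A}{\mathcal{A}^2(\Psi)}
\newcommand{\M}{\mathcal{B}(\Psi)}
\newcommand{\cT}{\mathcal{T}(\Psi)}
\newcommand{\dbar}{\bar\partial}
\newcommand{\mo}{\operatorname{MO}}
\newcommand{\bmo}{\operatorname{BMO}}
\newcommand{\bmoa}{\operatorname{BMOA}}

\begin{document}

\title[Hankel operators without kernel asymptotics]
{Hankel operators on Fock spaces \\ without Bergman kernel asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Seip and Youssfi that, on a
radially weighted Fock space on $\cn$, boundedness of the Hankel
operator $H_{\bar f}$ is equivalent to membership of the entire
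function $f$ in $\bmoa$ and in the Bloch space of the Bergman metric.
The asymptotic analysis of the Bergman kernel is replaced by a single
test function, obtained by dilating the kernel. The only outside
ingredient is H\"ormander's $L^2$ estimate on a ball. The proof shows
that the smoothness condition in the original theorem can be dropped,
and it gives explicit constants depending only on $n$.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the main theorem of K.~Seip and
E.~H.~Youssfi \cite[Theorem~A]{SY}, which describes the bounded Hankel
operators with anti-holomorphic symbols on weighted Fock spaces. It
turns out that the theorem is a consequence of convexity, and that one
need not know the size of either the Bergman kernel or the Bergman
metric.

We work under the following assumption. Let $\Psi$ be a real
$C^2$-function on $[0,+\infty[$ such that
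\begin{equation}\label{convex}
\varphi(z):=\Psi(|z|^2)\quad\text{is convex and nonconstant on }\cn .
\end{equation}
Put $d\mu:=e^{-\varphi}dV$, with $dV$ Lebesgue measure, and write
$\|\cdot\|$ for the norm of $L^2(\mu)$. The Fock space $\A$ consists of
the entire functions in $L^2(\mu)$, and $P$ is the orthogonal
projection onto it. Since $\varphi$ grows at least linearly, $\A$
contains the polynomials. The monomials are orthogonal with respect to
$\mu$ on each ball $B_R:=\{|z|<R\}$, and therefore the functions
$b_\gamma(z):=z^\gamma/\|z^\gamma\|$ form an orthonormal basis for
$\A$. The Bergman kernel is
\[
K(w,z)=K_z(w):=\sum_\gamma b_\gamma(w)\overline{b_\gamma(z)} .
\]

The next definitions are those of \cite{SY}. A function $f$ in
$L^2(\mu)$ is in the symbol class $\cT$ if, for each polynomial $p$,
the integral
\[
(H_fp)(z):=\int_{\cn}K(z,w)p(w)[f(z)-f(w)]\,d\mu(w)
\]
converges absolutely for all $z$ and defines an element of $L^2(\mu)$.
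The Hankel operator $H_f$ is bounded if $\|H_fp\|\le C\|p\|$ for all
polynomials $p$. Note that if $fp$ is in $L^2(\mu)$ for every $p$, then
$f$ is in $\cT$ and $H_fp=(I-P)(fp)$.

The Berezin transform and the mean oscillation of $f$ are
\[
\tilde f(z):=\int_{\cn}f\,\frac{|K_z|^2}{K(z,z)}\,d\mu,\qquad
(\mo f)(z):=\Big(\widetilde{|f|^2}(z)-|\tilde f(z)|^2\Big)^{1/2}.
\]
An entire function $f$ is in $\bmoa(\Psi)$ if $\widetilde{|f|^2}$ is
finite everywhere and $\|f\|_{\bmo}:=\sup_z(\mo f)(z)$ is finite.
Finally, for $\xi$ in $\cn$, we write
$\partial_\xi:=\sum_j\xi_j\,\partial/\partial z_j$ and
$\dbar_\xi:=\sum_j\bar\xi_j\,\partial/\partial\bar z_j$. The Bergman
metric $\beta$ is given by
\[
\beta^2(z,\xi):=\partial_\xi\dbar_\xi\Lambda(z),\qquad
\Lambda(z):=\log K(z,z),
\]
and an entire function $f$ is in the Bloch space $\M$ if
\[
\|f\|_{\M}:=\sup_{z\in\cn}\ \sup_{\xi\ne0}
\frac{|\partial_\xi f(z)|}{\beta(z,\xi)}<\infty .
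\]

With $C_n:=e(n+1)$, the result to be proved is this.

\begin{thA}
Assume \eqref{convex}. For an entire function $f$ on $\cn$, these three
conditions are equivalent:
\begin{itemize}
\item[(i)] $f$ is in $\cT$ and $H_{\bar f}$ is bounded on $\A$;
\item[(ii)] $f$ is in $\bmoa(\Psi)$;
\item[(iii)] $f$ is in $\M$.
\end{itemize}
When they hold, we have
\[
\|f\|_{\M}\le\|f\|_{\bmo}\le\|H_{\bar f}\|\le 2C_n\|f\|_{\M}.
\]
\end{thA}

In \cite{SY}, the equivalence is proved for $C^3$-functions $\Psi\ge0$
with $\Psi'>0$, $\Psi''\ge0$, and $\Psi'''\ge0$, under the further
condition that $\Phi(x):=x\Psi'(x)$ satisfy
$\Phi''(x)=O(x^{-1/2}[\Phi'(x)]^{1+\eta})$ at infinity for some
$\eta<1/2$. The inequalities $\Psi'>0$ and $\Psi''\ge0$ alone imply
\eqref{convex}. Thus Theorem~A contains the original theorem, and the
conditions on $\Psi'''$ and $\Phi''$ are superfluous.

The proof rests on the following inequality, which we record
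separately.

\begin{thB}
Assume \eqref{convex}. Then, for all $z$ and $\xi$ in $\cn$,
\[
|\partial_\xi(\Lambda-\varphi)(z)|\le C_n\,\beta(z,\xi).
\]
\end{thB}

The implications (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) are of a
familiar kind (cf.\ \cite{BBCZ} and \cite[Section~2]{SY}); they are
proved in full in Section~2. The difficulty lies in
(iii) $\Rightarrow$ (i). H\"ormander's estimate controls $H_{\bar f}$
by the size of $\partial f$ in the metric $\partial\dbar\varphi$,
whereas (iii) refers to the metric $\partial\dbar\Lambda$. We do not
compare the two metrics. Instead, we apply H\"ormander's estimate with
a convex combination of $\varphi$ and $\Lambda$ as the weight, and
Theorem~B lets us absorb the resulting error. Theorem~B is proved in
Section~3, and the proof of Theorem~A is completed in Section~4.

We end this introduction by relating the argument to earlier work.
Seip and Youssfi prove (iii) $\Rightarrow$ (i) in two ways, by Schur's
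test and by H\"ormander's estimate. Both proofs depend on asymptotics
for the kernel, found by Laplace's method and Poisson summation in the
spirit of F.~Holland and R.~Rochberg \cite{HR}. (That analysis also
gives an asymptotic formula for $\beta$, which we neither use nor
recover.) H.~Bommier-Hato and O.~Constantin \cite{BHC} extend both
proofs to vector-valued spaces, taking the kernel estimates from
\cite{SY}. General symbols are treated in \cite{WCZ} and \cite{ZWH},
and a class of nonradial weights is treated in \cite{LWZ}, again
through pointwise kernel estimates.

The use of a potential with bounded gradient in $L^2$ estimates goes
back to H.~Donnelly and C.~Fefferman \cite{DF}, and the device by which
we exploit it in Lemma~\ref{twist} is due to B.~Berndtsson and
Ph.~Charpentier \cite{BC}. Theorem~B is a weighted counterpart of the
known fact that, on a bounded convex domain, $\log K(z,z)$ has bounded
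gradient in the Bergman metric; see A.~Zimmer
\cite[Proposition~4.6]{Z1}, and \cite[Lemma~7.5]{G} for a related bound
in the Kobayashi distance. That fact is applied to Hankel operators on
domains in \cite{CSS} and \cite{Z2}. What the present paper adds is the
weighted inequality, its proof by one test function, and the
observation that it makes the kernel estimates unnecessary.

Concerning notation, a polynomial always means a holomorphic
polynomial, and $\|\cdot\|_R$ is the norm of $L^2(B_R,\mu)$. For a
$(0,1)$-form $\omega=\sum_j\omega_j\,d\bar z_j$, we set
\[
|\omega|_\beta(z):=\sup_{\xi\ne0}
\frac{|\sum_j\omega_j(z)\bar\xi_j|}{\beta(z,\xi)} ,
\]
so that $\|f\|_{\M}=\sup_z|\dbar\bar f|_\beta(z)$.

\section{Reproducing kernel arguments: {\rm (i)} $\Rightarrow$
{\rm (ii)} $\Rightarrow$ {\rm (iii)} in Theorem~A}

Let $f$ be entire. We start with two observations. First, if $fK_z$ is
in $L^2(\mu)$, then $\tilde f(z)=f(z)$ by the reproducing property.
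Since $(\mo f)^2(z)$ is the variance of $f$ for the probability measure
$|K_z|^2d\mu/\|K_z\|^2$, we then have
\begin{equation}\label{mo}
(\mo f)(z)=\frac{\|(f-f(z))K_z\|}{\|K_z\|}.
\end{equation}
Second, if $p$ is a polynomial, then
\begin{equation}\label{orth}
\int_{B_R}\bar fp\,\overline{b_\gamma}\,d\mu=0
\quad\text{whenever } |\gamma|>\deg p,
\end{equation}
because all monomials in the Taylor series of $fb_\gamma$ have degree
larger than $\deg p$.

\begin{proof}[Proof of {\rm (i)} $\Rightarrow$ {\rm (ii)}]
For a polynomial $p$, the definition of $H_{\bar f}$ gives
\[
(\bar fp-H_{\bar f}p)(z)
=\lim_{R\to\infty}\int_{B_R}K(z,w)\overline{f(w)}p(w)\,d\mu(w).
\]
By \eqref{orth}, these integrals are polynomials in $z$ of degree at
most $\deg p$, and hence so is their limit. Thus (i) implies that $fp$
is in $L^2(\mu)$ and $H_{\bar f}p=(I-P)(\bar fp)$ for every $p$.

Let $S_mg$ be the Taylor polynomial of degree $m$ of $g$ at the origin.
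Fix $z$ and put $p_m:=S_mK_z$. Then $\|p_m\|\le\|K_z\|$, and
$\langle g,p_m\rangle=(S_mg)(z)$ for $g$ in $\A$. Consequently,
\[
P(\bar fp_m)=\sum_{\gamma}\langle p_m,fb_\gamma\rangle\, b_\gamma
=\sum_{|\gamma|\le m}\overline{(S_{m-|\gamma|}f)(z)}\
\overline{b_\gamma(z)}\,b_\gamma .
\]
Since $(S_kf)(z)\to f(z)$ and the series for $K$ converges absolutely,
the right-hand side tends pointwise to $\overline{f(z)}K_z$. So
$H_{\bar f}p_m\to(\bar f-\overline{f(z)})K_z$ pointwise, and Fatou's
lemma gives $\|(f-f(z))K_z\|\le\|H_{\bar f}\|\,\|K_z\|$. Hence $fK_z$ is
in $L^2(\mu)$, and $\|f\|_{\bmo}\le\|H_{\bar f}\|$ by \eqref{mo}.
\end{proof}

The only property of the Bergman metric that we need is the following
form of its classical extremal property.

\begin{lemma}\label{extremal}
For $g$ in $\A$ and $z,\xi$ in $\cn$, we have
\[
|\partial_\xi g(z)-g(z)\,\partial_\xi\Lambda(z)|
\le\beta(z,\xi)\,\|K_z\|\,\|g\| .
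\]
\end{lemma}

\begin{proof}
For any constant $c$, termwise differentiation of the power series
$e^\Lambda=\sum_\gamma|b_\gamma|^2$ gives
\[
\sum_\gamma|\partial_\xi b_\gamma-c\,b_\gamma|^2
=(\partial_\xi-c)(\dbar_\xi-\bar c)\,e^\Lambda
=\big(\partial_\xi\dbar_\xi\Lambda+|\partial_\xi\Lambda-c|^2\big)e^\Lambda .
\]
At the point $z$ and with $c=\partial_\xi\Lambda(z)$, the right-hand
side is $\beta^2(z,\xi)\|K_z\|^2$. Now expand $g$ in the basis
$(b_\gamma)$ and use the Cauchy--Schwarz inequality.
\end{proof}

The choice $g(w)=\sum_j(w_j-z_j)\bar\xi_j$ confirms that
$\beta(z,\xi)>0$ for $\xi\neq0$.

\begin{proof}[Proof of {\rm (ii)} $\Rightarrow$ {\rm (iii)}]
The function $g=(f-f(z))K_z$ is in $\A$, with $g(z)=0$ and
$\partial_\xi g(z)=\|K_z\|^2\partial_\xi f(z)$. Lemma~\ref{extremal}
and \eqref{mo} give $|\partial_\xi f(z)|\le\beta(z,\xi)(\mo f)(z)$,
whence $\|f\|_{\M}\le\|f\|_{\bmo}$.
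\end{proof}

\section{Proof of Theorem~B: Dilation of the Bergman kernel}

Fix $z$ in $\cn$ and $0<t<1$. The function
$\ell(\zeta):=\partial_\zeta\varphi(z)$ is complex linear in $\zeta$,
so that
\[
g(z+\zeta):=K_z(z+t\zeta)\,e^{(1-t)\ell(\zeta)},\qquad\zeta\in\cn,
\]
defines an entire function $g$. The convex function
$s\mapsto\varphi(z+s\zeta)$ has derivative
$2\operatorname{Re}\ell(\zeta)$ at $s=0$, and its derivative is at least
as large on $[t,1]$. Therefore
\[
\varphi(z+\zeta)\ge\varphi(z+t\zeta)+2(1-t)\operatorname{Re}\ell(\zeta),
\]
which implies that
\[
|g(z+\zeta)|^2e^{-\varphi(z+\zeta)}
\le|K_z(z+t\zeta)|^2e^{-\varphi(z+t\zeta)} .
\]
Integrating with respect to $\zeta$, we get $\|g\|\le t^{-n}\|K_z\|$.

Since $K$ is anti-holomorphic in its second variable, we have
$(\partial_\xi K_z)(z)=K(z,z)\,\partial_\xi\Lambda(z)$. It follows that
\[
g(z)=\|K_z\|^2\quad\text{and}\quad
\partial_\xi g(z)=\|K_z\|^2
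\big(t\,\partial_\xi\Lambda(z)+(1-t)\,\partial_\xi\varphi(z)\big).
\]
Inserting this in Lemma~\ref{extremal} and dividing by $\|K_z\|^2$, we
obtain
\[
(1-t)\,|\partial_\xi(\Lambda-\varphi)(z)|\le t^{-n}\beta(z,\xi).
\]
For $t=n/(n+1)$ we have $t^{-n}<e$ and $1-t=1/(n+1)$, and Theorem~B
follows. \qed

\section{From Bloch functions to bounded Hankel operators}

We will use the standard $L^2$ estimate for the $\dbar$ operator
\cite{H}, in the form given in \cite[Th\'eor\`eme~4.1]{D}.

\begin{thH}
Let $\psi$ be a real $C^2$-function on $\cn$ with
$\partial_\xi\dbar_\xi\psi>0$ for all $\xi\ne0$. If a $C^1$-function
$U$ in $L^2(B_R,e^{-\psi}dV)$ is orthogonal to the holomorphic
functions in that space, then
\[
\int_{B_R}|U|^2e^{-\psi}\,dV\le\int_{B_R}\,
\sup_{\xi\ne0}\frac{|\dbar_\xi U|^2}{\partial_\xi\dbar_\xi\psi}\
e^{-\psi}\,dV .
\]
\end{thH}

The usual statement is that some solution $Y$ of $\dbar Y=\dbar U$
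obeys this bound; the orthogonality says that $U$ is the solution of
least norm. (The case of a $C^2$ weight follows from the smooth case by
$C^2$ approximation on the closed ball.) Theorem~B and the device from
\cite{BC} turn this into an estimate in the Bergman metric.

\begin{lemma}\label{twist}
For every $F$ in $C^1(\cn)$ and every $R>0$, there is a holomorphic
function $h$ on $B_R$ such that
\[
\|F-h\|_R\le2C_n\big\|\,|\dbar F|_\beta\big\|_R .
\]
\end{lemma}

\begin{proof}
Set
\[
u:=\frac{\Lambda-\varphi}{2C_n^2}\quad\text{and}\quad
\psi:=\varphi+2u=(1-C_n^{-2})\,\varphi+C_n^{-2}\Lambda .
\]
The convexity of $\varphi$ and Theorem~B give, respectively,
\begin{equation}\label{two}
\partial_\xi\dbar_\xi\psi(z)\ge C_n^{-2}\beta^2(z,\xi)
\quad\text{and}\quad |\dbar u|_\beta\le\frac1{2C_n}.
\end{equation}
Since $\varphi$ and $u$ are bounded on $B_R$, all the weighted $L^2$
spaces below contain the same functions. Let $h$ be the orthogonal
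projection of $F$ onto the holomorphic functions in
$L^2(B_R,e^{-\varphi-u}dV)$, and put $v:=F-h$ and $U:=ve^u$. As
$Ue^{-\psi}=ve^{-\varphi-u}$, the function $U$ is orthogonal to the
holomorphic functions in $L^2(B_R,e^{-\psi}dV)$. We also have
$\dbar U=e^u(\dbar F+v\,\dbar u)$ and $e^{2u-\psi}=e^{-\varphi}$.
H\"ormander's estimate and \eqref{two} therefore yield
\[
\|v\|_R\le C_n\big\|\,|\dbar F+v\,\dbar u|_\beta\big\|_R
\le C_n\big\|\,|\dbar F|_\beta\big\|_R+\tfrac12\|v\|_R .
\]
The lemma follows because $\|v\|_R$ is finite.
\end{proof}

\begin{proof}[Proof of {\rm (iii)} $\Rightarrow$ {\rm (i)}]
Let $f$ be in $\M$, let $p$ be a polynomial, and let $q_R$ be the
orthogonal projection of $\bar fp$ onto the holomorphic functions in
$L^2(B_R,\mu)$. The monomials form an orthogonal basis for that
subspace, so \eqref{orth} shows that $q_R$ is a polynomial of degree at
most $\deg p$. Since $q_R$ is the best holomorphic approximation to
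$\bar fp$ and $|\dbar(\bar fp)|_\beta\le\|f\|_{\M}|p|$,
Lemma~\ref{twist} gives
\[
\|\bar fp-q_R\|_R\le2C_n\|f\|_{\M}\|p\| .
\]
In particular, the $q_R$ with $R\ge1$ form a bounded subset of a
finite-dimensional subspace of $L^2(B_1,\mu)$. Along some sequence
$R\to\infty$, they thus converge pointwise on $\cn$ to a polynomial
$q$, and Fatou's lemma gives $\|\bar fp-q\|\le2C_n\|f\|_{\M}\|p\|$.
Hence $fp$ is in $L^2(\mu)$ for every $p$. It follows that $f$ and
$\bar f$ are in $\cT$ and that
\[
\|H_{\bar f}p\|=\|(I-P)(\bar fp)\|\le\|\bar fp-q\|
\le2C_n\|f\|_{\M}\|p\| .
\]
This completes the proof of Theorem~A.
\end{proof}

We remark finally that the proofs of Lemma~\ref{extremal}, Theorem~B,
and Lemma~\ref{twist} make no use of radial symmetry. With
$(b_\gamma)$ an arbitrary orthonormal basis, they apply to every convex
$C^2$-function $\varphi$ on $\cn$ that tends to $+\infty$ at infinity.
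The symmetry served only to handle the polynomials as the domain of
$H_{\bar f}$.

\end{document}
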